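\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\sN}{\mathfrak N}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Around Nelson's example]{Around Nelson's example:\\ self-adjoint operators with $AB=BA$}
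\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be self-adjoint operators whose products $AB$ and $BA$, taken on their natural domains, are densely defined and \emph{equal}. We settle the question whether their spectral measures must commute. They commute if and only if $\dom A+\ran B$ is the whole space, and this can fail. In fact, any two injective self-adjoint operators in a separable space, unbounded and with unbounded inverses, can be placed by a unitary transformation so that $AB=BA$, this product is essentially self-adjoint, its domain is a core for both factors, and the spectral measures do not commute. Consequently, a self-adjoint $A$ commutes strongly with every self-adjoint solution $B$ of $AB=BA$ exactly when $A$ is bounded or has closed range. We also find counterexamples among the non-negative realisations of the Laplacian in a bounded domain.
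\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Int}

Hilbert spaces are complex unless they are declared to be real. A \emph{linear manifold} need not be closed, whereas a \emph{subspace} is closed. We write $P_F$ for the orthogonal projection onto a subspace $F$, and $\dotplus$ for an algebraic direct sum. The domain, range and kernel of an operator $T$ are $\dom T$, $\ran T$ and $\ker T$. If $T$ is self-adjoint, then $E_T$ is its spectral measure and $\cH_T$ is the Hilbert space $\dom T$ with the graph norm. A \emph{core} for $T$ is a dense linear manifold in $\cH_T$.

Products always carry their natural domains,
\[
\dom AB=\{x\in\dom B:\ Bx\in\dom A\},
\]
and an equality of operators includes the equality of their domains. Two self-adjoint operators \emph{commute strongly} if their spectral measures commute.

We begin with three known results. The first one is Nelson's example.

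\begin{theorem}[\cite{Nelson}]\label{Nel}
There are self-adjoint operators $A$, $B$ which do not commute strongly, although $ABx=BAx$ for all $x$ in a common invariant core.
\end{theorem}

Such pairs were studied systematically in \cite{Sch84a}, \cite{SF}; see also \cite{Mortad}. Fuglede showed that a natural requirement on the product does not restore commutativity.

\begin{theorem}[{\cite[Theorem 2]{Fug}, see \cite[Remark 8]{Sch26}}]\label{Fug}
There are self-adjoint operators $A$, $B$ which do not commute strongly, although $AB$ and $BA$ have a common essentially self-adjoint restriction. In particular, $\overline{AB}=\overline{BA}$.
\end{theorem}

Neither theorem asserts that $AB$ and $BA$ have the same domain. A recent result of Schm\"udgen shows how restrictive a comparison of the domains is.

\begin{theorem}[{\cite[Theorem 2]{Sch26}}]\label{Schm}
Let $A$, $B$ be self-adjoint, and let $AB$ and $BA$ agree on a dense linear manifold. If $0$ is in the resolvent set of $B$ and $\dom AB\subset\dom BA$, then $A$ and $B$ commute strongly.
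\end{theorem}

For other sufficient conditions in terms of products see \cite{GM}. These results leave open the most literal form of the question:
\begin{quote}
\emph{Let $A$ and $B$ be self-adjoint, and let $AB=BA$ be densely defined. Do $A$ and $B$ commute strongly?}
\end{quote}

\begin{remark}\label{hist}
The answer is affirmative if one of the operators is bounded or, by Theorem \ref{Schm}, boundedly invertible. For the case where $0$ belongs to both spectra, \cite{Sch26} points to Fuglede's pair as an obstruction. For that pair, however, only the \emph{closures} of the products are equal. Indeed, the commutator of its resolvents has rank one \cite[Remark 8]{Sch26}, so that $AB\ne BA$ by Corollary \ref{cases} below.

Without the density assumption the question is degenerate. There are injective self-adjoint operators with $\dom A\cap\ran B=\ran A\cap\dom B=\{0\}$, cf. \cite{Kosaki}, and then both products are defined only at the origin.
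\end{remark}

In this paper we answer the question in the negative, and we determine the operators for which the answer is affirmative. The counterexamples rest on two tools:
\begin{enumerate}
\item Von Neumann's theorem on operator ranges with trivial intersection \cite{Neumann}, \cite{Dix}, \cite{FW}. Such intersections are a familiar means of making the domain of a product trivial, see \cite{Sch83}, \cite{AZ}. We use them to reduce this domain to a prescribed linear manifold.
\item The adjustment of finitely many inner products by vectors from remote parts of the spectrum. Arguments of this kind are known from \cite{Neumann}, \cite{Sch84b} and from the theory of joint numerical ranges, see e.g. \cite{MT}. We use them to enlarge the manifold on which $A$ and $B$ commute.
\end{enumerate}

The paper is arranged as follows. Section \ref{Prel} contains the background on strong commutativity, operator ranges and self-adjoint extensions. In Section \ref{crit} we prove that, if $AB\subset BA$, then
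\[
A\text{ and }B\text{ commute strongly}\iff \dom A+\ran B=\cH .
\]
Sections \ref{gram} and \ref{finite} prepare our principal result, Theorem \ref{main}. It says that \emph{any} two injective self-adjoint operators in a separable space, unbounded together with their inverses, are unitarily equivalent to the members of a counterexample. In this counterexample the common domain of the products is a core for both factors, and the product is essentially self-adjoint as in Theorem \ref{Fug}. Corollary \ref{single} gives the resulting characterisation for a single operator. In Section \ref{lapl} we obtain counterexamples of a different kind from boundary conditions for the Laplacian.

\section{Preliminaries}\label{Prel}

\subsection{Strong commutativity}
We use the following standard facts, see \cite[Chapter 5]{SchBook}. Self-adjoint operators $A$ and $B$ commute strongly if and only if
\[
(B-\beta I)^{-1}A\subset A(B-\beta I)^{-1}
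\]
for some non-real $\beta$, and also if and only if the bounded operators $A(I+A^2)^{-1/2}$ and $B(I+B^2)^{-1/2}$ commute. In this case $\dom AB$ is dense.

The unitary group always carries the strong operator topology. For a separable space it is a completely metrisable topological group. By the second criterion, the set of unitaries $U$ for which $A$ and $UBU^*$ do not commute strongly is open.

\subsection{Doubly unbounded operators}
In this subsection and the next one the space may be real or complex. In the real case ``unitary'' means orthogonal.

We call a self-adjoint operator $T$ \emph{doubly unbounded} if $\ker T=\{0\}$ and both $T$ and $T^{-1}$ are unbounded. For injective $T$ this means that the spectral projections of the shells $\{2^k\le|\lambda|<2^{k+1}\}$ are non-zero for infinitely many positive and infinitely many negative integers $k$.

For a finite-dimensional subspace $G\subset\cH$ put
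\[
\cN_T(G):=\{h\in\dom T:\ h\perp G,\ Th\perp G\}.
\]
This is a subspace of finite codimension in $\cH_T$. Let $Z\subset\dom T$ be finite-dimensional. We say that $h_1,h_2\in\dom T$ are \emph{$T$-free over $Z$} if no non-trivial linear combination of them lies in $Z+\dom T^2$ or in $Z+\ran T$.

A finite union of proper linear manifolds in a normed space has dense complement. Indeed, some vector $v$ lies outside the union, and a line parallel to $v$ meets each manifold at most once. By induction we get:
\begin{itemize}
\item[$(*)$] Given finitely many linear manifolds of infinite codimension in a normed space, any finite system of vectors can be approximated by systems which are linearly independent modulo each of these manifolds.
\end{itemize}

\begin{lemma}\label{du}
Let $T$ be doubly unbounded, and let $G$, $Z$ be as above.
\begin{enumerate}
\item[(i)] The manifolds $\dom T$ and $\ran T$ have infinite codimension in $\cH$.
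\item[(ii)] For each $\eps>0$ the space $\cN_T(G)$ contains an infinite-dimensional manifold on which $\|Th\|\le\eps\|h\|$, and another one on which $\|h\|\le\eps\|Th\|$.
\item[(iii)] The pairs which are $T$-free over $Z$ are dense in $\cN_T(G)\times\cN_T(G)$ for the graph norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By grouping the shells we write $T$ as an infinite orthogonal sum of doubly unbounded operators. In each summand choose a vector outside the domain, respectively outside the range. These vectors are independent modulo $\dom T$, respectively modulo $\ran T$.

(ii) Intersect $\cN_T(G)$ with the spectral subspaces of the sets $\{|\lambda|\le\eps\}$ and $\{|\lambda|\ge1/\eps\}$.

(iii) The bijection $(I+|T|)^{-1}:\cH\to\dom T$ maps $\dom T$ onto $\dom T^2$ and $\ran T$ onto $\dom T\cap\ran T$. By (i), the intersections of $Z+\dom T^2$ and of $Z+\ran T$ with $\cN_T(G)$ have infinite codimension in $\cN_T(G)$. Apply $(*)$.
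\end{proof}

\subsection{Operator ranges and von Neumann's theorem}
An \emph{operator range} in $\cH$ is the range of a bounded operator $C$ from some Hilbert space into $\cH$. If $\cH$ is the algebraic direct sum of two operator ranges, then both are closed, see \cite{FW}.

We call an operator range \emph{thin} if it can be written as $\ran C$, where $C^*e_n\to0$ for some unit vectors $e_n$ tending weakly to $0$. Such vectors can be taken orthogonal to any given finite-dimensional subspace $G$, since $P_Ge_n\to0$. The following facts are immediate.
\begin{itemize}
\item For doubly unbounded $T$, the ranges $\dom T=\ran(I+|T|)^{-1}$ and $\ran T=\ran T(I+|T|)^{-1}$ are thin.
\item In an infinite-dimensional space the range of a compact operator is thin, and so is its sum with a thin range.
\item If $\cR$ is thin and $\dim G<\infty$, then $P_{G^\perp}\cR$ is thin in $G^\perp$.
\end{itemize}

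We need a category form of von Neumann's theorem \cite{Neumann}. See \cite{Dix}, \cite{FW} for the classical statement and \cite{ES} for related density results. We include a proof, because the real case is also required.

\begin{theorem}\label{vN}
Let $\cR_1$, $\cR_2$ be thin operator ranges in a separable space $\cH$. Then the unitaries $U$ with $\cR_1\cap U\cR_2=\{0\}$ form a dense $G_\delta$ set.
\end{theorem}

\begin{proof}
Write $\cR_j=\ran C_j$ as in the definition. The image $K_j$ of the closed unit ball under $C_j$ is weakly compact. Hence, for $z\ne0$, the set
\[
\mathcal Z(z):=\{U:\ |(y,z)|\ge1\text{ for some }y\in K_1\cap UK_2\}
\]
is closed. The union of these sets over a countable dense set of vectors $z$ consists exactly of those $U$ for which $\cR_1\cap U\cR_2\neq\{0\}$. It remains to show that $\mathcal Z(z)$ has no interior points.

Fix a unitary $U$, a finite-dimensional $G\ni z$, and $\delta>0$. Choose unit vectors $e\perp G$ and $f\perp U^*G$ with
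\[
\|C_1^*e\|+(1+\delta\|z\|)\|C_2^*f\|<\delta .
\]
Let $V$ be a unitary which is the identity on $G$ and maps $Uf$ to $e$. Let $W$ be the rotation in $\spn\{e,z\}$ which maps $e$ to $(e+\delta z)/\|e+\delta z\|$, so that $\|W-I\|\le\delta\|z\|$. Then $U':=WVU$ differs from $U$ by at most $\delta\|z\|$ on the unit ball of $U^*G$. For $y\in K_1\cap U'K_2$ we have
\[
\delta|(y,z)|\le|(y,e)|+\|e+\delta z\|\,|(y,U'f)|<\delta .
\]
Thus $U'\notin\mathcal Z(z)$.
\end{proof}

\subsection{Non-negative self-adjoint extensions}\label{BKV}
Let $S$ be a closed densely defined symmetric operator with positive lower bound. Let $S_{\rm F}$ be its Friedrichs extension and $\sN:=\ker S^*=(\ran S)^\perp$. By the Birman--Kre\u{\i}n--Vishik theory \cite{AS}, every non-negative self-adjoint operator $T$ in $\sN$ defines a non-negative self-adjoint extension $S_T$ of $S$:
\begin{equation}\label{ST}
\begin{gathered}
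\dom S_T=\{f+S_{\rm F}^{-1}Tn+n:\ f\in\dom S,\ n\in\dom T\},\\
S_T(f+S_{\rm F}^{-1}Tn+n)=Sf+Tn .
\end{gathered}
\end{equation}

\section{Main results}\label{Main}

\subsection{A range criterion for strong commutativity}\label{crit}
Let $A$, $B$ be self-adjoint. The manifold $\dom AB$ is a Banach space for the norm $\|x\|+\|Bx\|+\|ABx\|$. If $AB\subset BA$, then it is contained in $\dom A$, and the closed graph theorem gives $c>0$ such that
\begin{equation}\label{cg}
\|Ax\|\le c\,(\|x\|+\|Bx\|+\|ABx\|),\qquad x\in\dom AB .
\end{equation}

\begin{theorem}\label{criterion}
Let $A$, $B$ be self-adjoint operators in $\cH$ with $AB\subset BA$. Then they commute strongly if and only if $\dom A+\ran B=\cH$.
\end{theorem}

\begin{proof}
Suppose that $\dom A+\ran B=\cH$. For $\beta\in\dC$ consider the bounded operator
\[
\Phi_\beta:\cH_B\oplus\cH_A\to\cH,\qquad \Phi_\beta\langle x,y\rangle:=(B-\beta I)x-y .
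\]
The operator $\Phi_0$ is onto, so it has a bounded right inverse $\Lambda$. Its kernel is $\{\langle u,Bu\rangle:u\in\dom AB\}$. Define
\[
\Theta_\beta:\dom AB\oplus\cH\to\cH_B\oplus\cH_A,\qquad
\Theta_\beta\langle u,z\rangle:=\langle u,Bu-\beta u\rangle+\Lambda z .
\]
By \eqref{cg} these operators are bounded and depend continuously on $\beta$ in norm. Both $\Theta_0$ and $\Phi_0\Lambda=I$ are bijective. Hence there is a non-real $\beta$ for which $\Theta_\beta$ and $\Phi_\beta\Lambda$ are bijective. Since $\Phi_\beta\Theta_\beta\langle u,z\rangle=\Phi_\beta\Lambda z$, we obtain
\[
\ker\Phi_\beta=\{\langle u,Bu-\beta u\rangle:\ u\in\dom AB\}.
\]
Let $y\in\dom A$ and $x:=(B-\beta I)^{-1}y$. Then $\langle x,y\rangle\in\ker\Phi_\beta$. So $x\in\dom AB$, and $Ay=ABx-\beta Ax=(B-\beta I)Ax$. This means that $(B-\beta I)^{-1}Ay=A(B-\beta I)^{-1}y$, and the operators commute strongly.

Conversely, suppose that they commute strongly. Put $\eps:=1/(2c)$ and $\cH_0:=E_B([-\eps,\eps])\cH$. For $x\in E_A([-n,n])\cH_0$ we have $\|Bx\|\le\eps\|x\|$ and $\|ABx\|\le\eps\|Ax\|$. So \eqref{cg} gives $\|Ax\|\le2c(1+\eps)\|x\|$. Letting $n\to\infty$ we get $\cH_0\subset\dom A$. Also $\cH_0^\perp\subset\ran B$.
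\end{proof}

\begin{corollary}\label{cases}
Let $A$, $B$ be self-adjoint and $AB=BA$. Each of the following conditions implies strong commutativity:
\begin{enumerate}
\item[(i)] one of the manifolds $\dom A$, $\ran A$, $\dom B$, $\ran B$ is closed;
\item[(ii)] $AB-\lambda I$ is onto for some $\lambda\in\dC$, as is the case if $AB$ is self-adjoint;
\item[(iii)] the commutator of $R_A:=(A-iI)^{-1}$ and $R_B:=(B-iI)^{-1}$ has finite rank.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\dom A$ is closed, then it equals $\cH$. If $\ran B$ is closed, then $\cH=\ker B\oplus\ran B$, and $\ker B\subset\dom AB\subset\dom A$. In both cases Theorem \ref{criterion} applies. The other two cases follow by symmetry.

(ii) Every vector has the form $B(Ax)-\lambda x\in\ran B+\dom A$.

(iii) Suppose that $\dom A+\ran B=\ran R_A+\ran BR_B$ is not $\cH$. The operators $R_A$ and $BR_B$ are normal, so there are unit vectors $u_n$ with $R_Au_n\to0$ and $BR_Bu_n\to0$. They tend weakly to $0$, because $\ran R_A^*$ is dense. We may therefore take them in the kernel of the commutator. Put $x_n:=R_AR_Bu_n=R_BR_Au_n$. Then $x_n\to0$, and $Bx_n=R_Au_n+ix_n$ belongs to $\dom A$ and tends to $0$. Further,
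\[
Ax_n=R_Bu_n+ix_n,\qquad ABx_n=BAx_n=BR_Bu_n+iBx_n\to0 .
\]
But $iR_Bu_n=BR_Bu_n-u_n$, so $\|Ax_n\|\to1$. This contradicts \eqref{cg}.
\end{proof}

\subsection{Vectors with prescribed inner products}\label{gram}
In this subsection and the next one, $\cH$ is a \emph{real} separable Hilbert space, and the operators $T$, $A$, $B$ are doubly unbounded. We first prescribe linear data.

\begin{lemma}\label{linear}
Let $F$ be a finite-dimensional subspace such that $F\cap\ran T=TY$, where $Y:=F\cap\dom T$.
\begin{enumerate}
\item[(i)] Let $f,f'\in F$ satisfy $(f',g)=(f,Tg)$ for all $g\in Y$. Then the set
\[
\cS_T(f,f'):=\{h\in\dom T:\ P_Fh=f,\ P_FTh=f'\}
\]
is not empty, and each of $\|h-f\|$ and $\|Th-f'\|$ has infimum $0$ on it.
\item[(ii)] For every $x\in\dom T\setminus F$ there is $k\in\cN_T(F)$ with $(Tk,x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $T$ is self-adjoint, the orthogonal complement of the manifold $\{\langle h,P_FTh\rangle:h\in\dom T\}$ in $\cH\oplus F$ is $\{\langle-Tg,g\rangle:g\in Y\}$. The pair $\langle f,f'\rangle$ is orthogonal to this complement. So there are $h_n\in\dom T$ with $h_n\to f$ and $P_FTh_n\to f'$.

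The map $\pi h:=\langle P_Fh,P_FTh\rangle$ has finite-dimensional range, which therefore contains $\langle f,f'\rangle$. Let $\rho$ be a linear right inverse of $\pi$ on this range. The vectors $h_n+\rho(\langle f,f'\rangle-\pi h_n)$ lie in $\cS_T(f,f')$ and tend to $f$. For the second infimum apply the same argument to $T^{-1}$, with $f$ and $f'$ interchanged.

(ii) Otherwise the functional $k\mapsto(Tk,x)$ vanishes on $\ker\pi$. So there are $u,v\in F$ with $(Tk,x)=(k,u)+(Tk,v)$ for all $k\in\dom T$. Then $x-v\in\dom T$ and $T(x-v)=u\in TY$. Hence $x-v\in Y$ and $x\in F$.
\end{proof}

Next we prescribe quadratic data. Let $\Sigma$ be the space of real symmetric $2\times2$ matrices. To a pair $\mathbf h=\langle h_1,h_2\rangle$ of vectors in $\dom T$ we attach the triple
\[
m_T(\mathbf h):=\big\langle[(h_i,h_j)],\ [(h_i,Th_j)],\ [(Th_i,Th_j)]\big\rangle\in\Sigma^3 .
\]

\begin{lemma}\label{quadratic}
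Let $G\subset\cH$ and $Z\subset\dom T$ be finite-dimensional, let $R,S\in\Sigma$ be positive definite, and let $\eta>0$. Then there is a diagonal matrix $M$ with $\|M\|<\eta$ such that every triple in some neighbourhood of $\langle R,M,S\rangle$ equals $m_T(\mathbf h)$ for a pair $\mathbf h$ in $\cN_T(G)$ which is $T$-free over $Z$.
\end{lemma}

\begin{proof}
Choose $\sigma=\pm1$ so that the positive spectral subspace of $\sigma T$ is infinite-dimensional. For $g\in\dom T$ put
\[
\mu(g):=\langle\|g\|^2,(g,Tg),\|Tg\|^2\rangle\in\dR^3 .
\]
For any finite-dimensional $G'$, the set $O:=\{g\in\cN_T(G'):\sigma(g,Tg)>0\}$ is non-empty and open in $\cN_T(G')$. We claim that $\mu(O)$ spans $\dR^3$. Indeed, if the form
\[
\alpha\|g\|^2+\beta(g,Tg)+\gamma\|Tg\|^2
\]
vanishes on $O$, then it vanishes on $\cN_T(G')$. Lemma \ref{du}(ii) gives $\alpha=\gamma=0$, and then $\beta=0$.

Thus we can choose successively $g_1,\dots,g_{12}$ such that
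\[
g_k\in\cN_T(G_k),\qquad G_k:=G+\spn\{g_l,Tg_l:l<k\},\qquad\sigma(g_k,Tg_k)>0,
\]
and such that in each of the four consecutive groups of three indices the vectors $\mu(g_k)$ form a basis of $\dR^3$. In these four groups let $\mathbf g_k$ be, respectively,
\[
\langle g_k,0\rangle,\qquad\langle0,g_k\rangle,\qquad\langle g_k,g_k\rangle,\qquad\langle g_k,-g_k\rangle .
\]
The triples $m_T(\mathbf g_k)$ span $\Sigma^3$, so the cone
\[
\mathcal K:=\Big\{\sum_k\lambda_km_T(\mathbf g_k):\ \lambda_1,\dots,\lambda_{12}>0\Big\}
\]
is open. The off-diagonal entry of the middle matrix of $m_T(\mathbf g_k)$ vanishes in the first two groups, and it has opposite signs in the last two. Hence $\mathcal K$ contains a triple $\langle R_0,M,S_0\rangle$ with diagonal $M$. After scaling it we have $\|M\|<\eta$, and $R_1:=R-R_0$, $S_1:=S-S_0$ are positive definite.

By Lemma \ref{du}(ii), the space $\cN_T(G_{13})$ contains orthonormal vectors $u_1,u_2$ with $Tu_i$ as small as we wish. It also contains arbitrarily small vectors $v_1,v_2$ with $Tv_1,Tv_2$ orthonormal. For the pair
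\[
\mathbf h:=R_1^{1/2}\mathbf u+S_1^{1/2}\mathbf v
\]
the triple $m_T(\mathbf h)$ is then arbitrarily close to $\langle R_1,0,S_1\rangle$; here we use $(u_i,Tv_j)=(Tu_i,v_j)$. So we can arrange that $\langle R,M,S\rangle\in m_T(\mathbf h)+\mathcal K$. By Lemma \ref{du}(iii) we may also assume that $\mathbf h$ is $T$-free over $Z+\spn\{g_1,\dots,g_{12}\}$.

Each pair $\mathbf h+\sum_k\sqrt{\lambda_k}\,\mathbf g_k$ lies in $\cN_T(G)$ and is $T$-free over $Z$. By orthogonality its triple is $m_T(\mathbf h)+\sum_k\lambda_km_T(\mathbf g_k)$. These triples fill the open set $m_T(\mathbf h)+\mathcal K$.
\end{proof}

We call $\mathbf a=\langle a_1,\dots,a_4\rangle$ an \emph{$A$-quadruple} if $a_2=Aa_1$ and $a_4=Aa_3$. We call $\mathbf b=\langle b_1,\dots,b_4\rangle$ a \emph{$B$-quadruple} if $b_3=Bb_1$ and $b_4=Bb_2$. A quadruple is of both kinds exactly when it has the form $\langle x,Ax,Bx,ABx\rangle$ with $ABx=BAx$. The next proposition makes an $A$-quadruple and a $B$-quadruple congruent.

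\begin{proposition}\label{match}
Let $F\subset\cH$, $Y_A\subset\dom A$ and $Y_B\subset\dom B$ be finite-dimensional. Let $\mathbf a$ be an $A$-quadruple and $\mathbf b$ a $B$-quadruple with
\begin{equation}\label{base}
P_Fa_i=P_Fb_i=:f_i\quad(1\le i\le4),\qquad(a_1,a_4)=(b_1,b_4).
\end{equation}
Let $d_1,\dots,d_4$ be numbers such that $e_i:=d_i-\max\{\|a_i\|^2,\|b_i\|^2\}>0$ and
\begin{equation}\label{edges}
e_ie_j>\big((a_i,a_j)-(b_i,b_j)\big)^2\qquad\text{for }ij=12,\ 13,\ 24,\ 34 .
\end{equation}
Then there are an $A$-quadruple $\mathbf a'$ and a $B$-quadruple $\mathbf b'$ with the same Gram matrix such that
\begin{enumerate}
\item[(i)] $P_Fa_i'=P_Fb_i'=f_i$ and $\|a_i'\|^2=d_i$ for all $i$;
\item[(ii)] $a_1',a_3'$ are $A$-free over $Y_A$, and $b_1',b_2'$ are $B$-free over $Y_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Gram matrices $\Gamma_a$, $\Gamma_b$ of the given quadruples lie in the space $\mathfrak G$ of symmetric $4\times4$ matrices whose entries $14$ and $23$ are equal. Define linear bijections $L_A,L_B:\Sigma^3\to\mathfrak G$ by
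\[
L_A\langle R,M,S\rangle:=
\begin{bmatrix}
R_{11}&M_{11}&R_{12}&M_{12}\\
M_{11}&S_{11}&M_{12}&S_{12}\\
R_{12}&M_{12}&R_{22}&M_{22}\\
M_{12}&S_{12}&M_{22}&S_{22}
\end{bmatrix},\quad
L_B\langle R,M,S\rangle:=\begin{bmatrix}R&M\\M&S\end{bmatrix}.
\]
Let $G$ be spanned by $F$ and all $a_i$, $b_i$. We look for
\[
\mathbf a'=\mathbf a+\langle h_1,Ah_1,h_2,Ah_2\rangle,\qquad
\mathbf b'=\mathbf b+\langle k_1,k_2,Bk_1,Bk_2\rangle,
\]
where $h_1,h_2\in\cN_A(G)$ are $A$-free over $Y_A+\spn\{a_1,a_3\}$, and $k_1,k_2\in\cN_B(G)$ are $B$-free over $Y_B+\spn\{b_1,b_2\}$. Such quadruples satisfy (ii) and have the required projections onto $F$. Their Gram matrices are $\Gamma_a+L_Am_A(\mathbf h)$ and $\Gamma_b+L_Bm_B(\mathbf k)$.

Let $\Gamma\in\mathfrak G$ have the diagonal $d_1,\dots,d_4$, the entries $12$, $34$ of $\Gamma_a$, the entries $13$, $24$ of $\Gamma_b$, and the common entry $14$ of both. By \eqref{edges},
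\[
\Gamma=\Gamma_a+L_A\langle R,0,S\rangle=\Gamma_b+L_B\langle R',0,S'\rangle
\]
with positive definite $R,S,R',S'$.

Lemma \ref{quadratic} for $A$ gives an arbitrarily small diagonal $M$ such that every matrix in a neighbourhood $\mathfrak U\subset\mathfrak G$ of $\Gamma':=\Gamma+L_A\langle0,M,0\rangle$ is the Gram matrix of some $\mathbf a'$ as above. The matrix $\Gamma'$ differs from $\Gamma$ only in the entries $12$, $34$ and their transposes. So for small $M$ we still have $\Gamma'=\Gamma_b+L_B\langle R'',0,S''\rangle$ with positive definite $R'',S''$.

Now Lemma \ref{quadratic} for $B$ gives $\mathbf b'$ with Gram matrix $\Gamma'+L_B\langle0,M',0\rangle$, where $M'$ is as small as we wish. For small $M'$ this matrix lies in $\mathfrak U$. Its diagonal is $d_1,\dots,d_4$.
\end{proof}

\subsection{Commutation on finite-dimensional subspaces}\label{finite}
For a finite-dimensional subspace $X\subset\dom AB\cap\dom BA$ put
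\[
Y_A:=X+BX,\qquad Y_B:=X+AX,\qquad E:=X+AX+BX+ABX .
\]
We say that $X$ is \emph{admissible} for $\langle A,B\rangle$ if the following conditions hold:
\begin{enumerate}
\item[(a)] $ABu=BAu$ for all $u\in X$;
\item[(b)] $Y_A\cap\dom A^2=Y_A\cap\ran A=\{0\}$ and $Y_B\cap\dom B^2=Y_B\cap\ran B=\{0\}$;
\item[(c)] the quadratic forms
\begin{align*}
Q_1(u)&:=2\|Au\|^2+2\|ABu\|^2-\|Bu\|^2,\\
Q_2(u)&:=2\|Bu\|^2+2\|ABu\|^2-\|Au\|^2
\end{align*}
are positive definite on $X$.
\end{enumerate}
The subspace $\{0\}$ is admissible. By (a), $E=Y_A+AY_A=Y_B+BY_B$. So (b) implies
\begin{equation}\label{direct}
E=X\dotplus AX\dotplus BX\dotplus ABX ,
\end{equation}
and it implies the following equalities for $F=E$:
\begin{equation}\label{regular}
\begin{aligned}
F\cap\dom A&=Y_A,&\qquad F\cap\ran A&=AY_A,\\
F\cap\dom B&=Y_B,&\qquad F\cap\ran B&=BY_B .
\end{aligned}
\end{equation}
If a unitary $V$ is the identity on $E$, then $VBV^*$ agrees with $B$ on $Y_B$, and $X$ is admissible for $\langle A,VBV^*\rangle$.

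In the next two propositions, $X$ is admissible for $\langle A,B\rangle$ and $\cV$ is a neighbourhood of $I$ in the unitary group. The first one removes all other vectors from the domains of the products.

\begin{proposition}\label{shrink}
There is $V\in\cV$, equal to the identity on $E$, such that $B':=VBV^*$ satisfies $\dom AB'=\dom B'A=X$.
\end{proposition}

\begin{proof}
Put $P:=P_{E^\perp}$. By Theorem \ref{vN} there are unitaries $V_0$ in $E^\perp$, arbitrarily close to the identity, such that
\[
P\dom A\cap V_0P\ran B=P\ran A\cap V_0P\dom B=\{0\}.
\]
Let $V:=I_E\oplus V_0$. If $x\in\dom AB'$, then $B'x\in\dom A\cap\ran B'$, and so $PB'x=0$. Hence $B'x\in E\cap\dom A$, that is, $B'x=u+B'v$ with $u,v\in X$. Then $u\in X\cap\ran B'=\{0\}$, and $x=v\in X$. The other product is treated in the same way.
\end{proof}

The second proposition enlarges $X$.

\begin{proposition}\label{extend}
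Let $\eps>0$. In each of the following cases there are $V\in\cV$, equal to the identity on $E$, and a vector $x$, such that $X+\dR x$ is admissible for $\langle A,B'\rangle$, where $B':=VBV^*$, and the stated inequality holds.
\begin{enumerate}
\item[(i)] Given $z\in\dom A$: \ $\|x-z\|+\|Ax-Az\|<\eps$.
\item[(ii)] Given $z\in\dom B$: \ $\|V^*x-z\|+\|BV^*x-Bz\|<\eps$.
\item[(iii)] Given $z,z'\in\cH$ with $(z',u)=(z,ABu)$ for all $u\in X$:
\[
\|x-z\|+\|AB'x-z'\|<\eps .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Case (ii) follows from case (i) for the pair $\langle B,A\rangle$ and the neighbourhood $\cV^{-1}$. If that case yields $\widetilde V$ and $\widetilde x$, we take $V:=\widetilde V^*$ and $x:=V\widetilde x$. So we consider (i) and (iii). In case (i) put $z':=Az$.

There are $0<\delta<\eps/6$ and vectors $v_1,\dots,v_r$ such that $\cV$ contains every unitary which moves each $v_j$ by less than $2\delta$. By Lemma \ref{du}(i) and $(*)$, we can approximate $z,z',v_1,\dots,v_r$, with errors less than $\delta$, by vectors which are independent modulo each of
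\[
E+\dom A,\qquad E+\ran A,\qquad E+\dom B,\qquad E+\ran B .
\]
Let $F$ be spanned by $E$ and these vectors. Then \eqref{regular} holds, so Lemma \ref{linear} applies to $A$ and to $B$. Every unitary which is the identity on $F$ belongs to $\cV$.

Put $\mathcal I:=\{1,2\}$ in case (i) and $\mathcal I:=\{1,4\}$ in case (iii). We first construct an $A$-quadruple $\mathbf a$ and a $B$-quadruple $\mathbf b$ which satisfy \eqref{base} and
\begin{equation}\label{near}
\|a_i-f_i\|<\delta,\qquad\|b_i-f_i\|<\delta\qquad(i\in\mathcal I),
\end{equation}
where the two vectors $f_i$, $i\in\mathcal I$, are $P_Fz$ and $P_Fz'$.

\smallskip
\emph{Case} (i). Put $f_1:=P_Fz$ and $f_2:=P_FAz$. Using $E=Y_B\dotplus BY_B$, define $f_3,f_4\in E$ by
\[
(f_3,g)=(f_1,Bg),\quad(f_4,g)=(f_2,Bg)\quad(g\in Y_B),\qquad f_3,f_4\perp BY_B .
\]
Then $(f_4,g)=(f_3,Ag)$ for $g\in Y_A$. Indeed, for $g\in BX$ both sides vanish, while for $g\in X$
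\[
(f_4,g)=(Az,Bg)=(z,ABg)=(z,BAg)=(f_3,Ag).
\]
Adding to $z$ a small vector of $\cN_A(F)$, we get $a_1\in\cS_A(f_1,f_2)\setminus F$ with $\|a_1-f_1\|<\delta$ and $\|Aa_1-f_2\|<\delta$. By Lemma \ref{linear}(i), choose $b_1\in\cS_B(f_1,f_3)$ and $b_2\in\cS_B(f_2,f_4)$ as in \eqref{near}. By both parts of that lemma, choose $a_3\in\cS_A(f_3,f_4)$ with $(a_1,Aa_3)=(b_1,Bb_2)$.

\smallskip
\emph{Case} (iii). Put $f_1:=P_Fz$ and $f_4:=P_Fz'$. Choose $f_2,f_3\in E$ such that, for $g\in Y_A$ and $g'\in Y_B$,
\begin{align*}
(f_2,g)&=(f_1,Ag),&(f_2,Bg')&=(f_4,g'),\\
(f_3,g')&=(f_1,Bg'),&(f_3,Ag)&=(f_4,g).
\end{align*}
By \eqref{direct}, the two prescriptions for $f_2$ overlap only on $BX$, and those for $f_3$ only on $AX$. They agree there by the assumption on $z,z'$.

By Lemma \ref{linear}, choose $a_1\in\cS_A(f_1,f_2)$ with $\|a_1-f_1\|<\delta$. As before we may assume that $a_1\notin F$, so there is $k\in\cN_A(F)$ with $(Ak,a_1)=1$. For $h\in\cS_A(f_3,f_4)$ the vector
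\[
a_3:=h-(Ah-f_4,a_1)\,k\in\cS_A(f_3,f_4)
\]
satisfies $(a_1,Aa_3)=(f_1,f_4)$. Taking $Ah$ close enough to $f_4$ we also get $\|Aa_3-f_4\|<\delta$. In the same way choose $b_1\in\cS_B(f_1,f_3)$ and $b_2\in\cS_B(f_2,f_4)$ with
\[
\|b_1-f_1\|<\delta,\qquad\|Bb_2-f_4\|<\delta,\qquad(b_1,Bb_2)=(f_1,f_4).
\]

\smallskip
In both cases the quadruples are now fixed. Put
\[
d_i:=\|f_i\|^2+4\delta^2\quad(i\in\mathcal I),\qquad d_i:=t\quad(i\notin\mathcal I),
\]
where $t$ is large. By \eqref{near}, $e_i>3\delta^2$ for $i\in\mathcal I$. So \eqref{edges} holds for large $t$ whenever $i$ or $j$ lies outside $\mathcal I$. The only remaining instance is $ij=12$ in case (i), and there $|(a_1,a_2)-(b_1,b_2)|<2\delta^2$.

Let $\mathbf a'$, $\mathbf b'$ be given by Proposition \ref{match}. They have equal Gram matrices and equal projections onto $F$. Hence there is a unitary $V$ which is the identity on $F$ and maps $b_i'$ to $a_i'$ for all $i$. Then $\mathbf a'$ is both an $A$-quadruple and a $B'$-quadruple. So for $x:=a_1'$ we have
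\[
Ax=a_2',\qquad B'x=a_3',\qquad AB'x=B'Ax=a_4' .
\]
This gives condition (a) for $X+\dR x$. The manifolds in condition (b) become
\[
Y_A+\spn\{a_1',a_3'\}\qquad\text{and}\qquad V\big(Y_B+\spn\{b_1',b_2'\}\big),
\]
so (b) follows from Proposition \ref{match}(ii).

The mixed terms of $Q_1$ and $Q_2$ between $x$ and a vector of $X$ depend only on $f_2,f_3,f_4$, and not on $t$. On the other hand,
\[
Q_1(x)=2d_2+2d_4-d_3,\qquad Q_2(x)=2d_3+2d_4-d_2
\]
tend to $+\infty$ with $t$ in both cases. So (c) holds for large $t$.

Finally, $\|a_i'-f_i\|=2\delta$ for $i\in\mathcal I$. Hence these two vectors $a_i'$ are within $3\delta$ of $z$ and $z'$, respectively.
\end{proof}

\subsection{Beyond the examples of Nelson and Fuglede}\label{beyond}
We can now prove the principal result.

\begin{theorem}\label{main}
Let $A$ and $B$ be doubly unbounded self-adjoint operators in a separable Hilbert space $\cH$. Then there is a unitary $U$ such that $B_U:=UBU^*$ has the following properties:
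\begin{enumerate}
\item $AB_U=B_UA$;
\item $\dom AB_U$ is a core for $A$ and for $B_U$, and in particular it is dense;
\item $AB_U$ is essentially self-adjoint;
\item $A$ and $B_U$ do not commute strongly.
\end{enumerate}
\end{theorem}

\begin{proof}
By the spectral theorem, every self-adjoint operator is the complexification of a self-adjoint operator in a real space. After replacing $B$ by a unitarily equivalent operator, the real space is the same for $A$ and $B$. Properties (1)--(4) survive complexification. So we may assume that $\cH$ is real.

For a unitary $U$ consider the subspaces
\begin{align*}
\cP(U)&:=\{\langle x,B_Ux,AB_Ux\rangle:\ x\in\dom AB_U\},\\
\cQ(U)&:=\{\langle x,Ax,B_UAx\rangle:\ x\in\dom B_UA\}
\end{align*}
of $\cH^3$. The first one is the orthogonal complement of the manifold of vectors
\[
\langle UBg,\,Ah-Ug,\,-h\rangle,\qquad g\in\dom B,\ h\in\dom A .
\]
For $\xi\in\cH^3$, the number $\|P_{\cP(U)}\xi\|$ is the distance from $\xi$ to this manifold. It is thus an infimum of continuous functions of $U$, and so it is upper semicontinuous in $U$. The same holds for $\|P_{\cQ(U)}\xi\|$.

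Fix a complete metric on the unitary group and a dense sequence $\{\xi_j\}$ in $\cH^3$. Fix countable dense subsets of $\cH_A$, of $\cH_B$ and of $\cH^2$. Arrange their elements in one sequence of \emph{targets}, in which each element occurs infinitely often. Put $J\langle x,w\rangle:=\langle-w,x\rangle$.

We construct unitaries $U_n$, open sets $\cO_n\ni U_n$, and increasing subspaces $X_n$ which are admissible for $\langle A,B_n\rangle$, where $B_n:=B_{U_n}$. We write $E_n$ for the corresponding subspace $E$, and $\cG_n$ for the graph of $AB_n$. We require:
\begin{enumerate}
\item[($\alpha$)] $\dom AB_n=\dom B_nA=X_n$, and $U_{n+1}U_n^*$ is the identity on $E_n$;
\item[($\beta$)] $\overline{\cO_{n+1}}\subset\cO_n$, the diameter of $\cO_n$ is at most $2^{-n}$, and (4) holds for every $U\in\cO_0$;
\item[($\gamma$)] $\|P_{\cP(U)}\xi_j\|<\|P_{\cP(U_n)}\xi_j\|+2^{-n}$ for $U\in\cO_n$ and $j\le n$, and likewise for $\cQ$;
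\item[($\delta$)] the $n$-th target is within $2^{-n}$ of $X_{n+1}$ in $\cH_A$, of $U_{n+1}^*X_{n+1}$ in $\cH_B$, or of $\cG_{n+1}+J\cG_{n+1}$ in $\cH^2$, according to its kind.
\end{enumerate}

Proposition \ref{shrink} with $X_0:=\{0\}$ gives $U_0$. Since $\dom AB_0$ is not dense, (4) holds for $U_0$, and hence on a neighbourhood of $U_0$. Whenever $U_n$ has been found, upper semicontinuity lets us choose $\cO_n$ as in ($\beta$) and ($\gamma$).

To pass from $n$ to $n+1$, apply Proposition \ref{extend} to $\langle A,B_n\rangle$ and $X_n$. For a target $z\in\cH_A$ use case (i). For a target $z\in\cH_B$ use case (ii) with the vector $U_nz$. For a target $\zeta\in\cH^2$ use case (iii) with $\langle z,z'\rangle:=\zeta-P_{J\cG_n}\zeta$; the hypothesis of that case says precisely that $\langle z,z'\rangle\perp J\cG_n$. Then apply Proposition \ref{shrink} to the enlarged subspace $X_{n+1}$. Both unitaries can be taken so close to $I$ that the resulting $U_{n+1}$ lies in $\cO_n$. This completes the construction.

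By ($\beta$), the sequence $U_n$ converges to a unitary $U\in\bigcap_n\cO_n$, and (4) holds. By ($\alpha$), $UU_n^*$ is the identity on $E_n$. Hence each $X_n$ is admissible for $\langle A,B_U\rangle$, and
\[
\cP(U_n)=\{\langle x,B_Ux,AB_Ux\rangle:x\in X_n\}\subset\cP(U).
\]
Let $\cP_\infty$ be the closure of the union of these increasing subspaces. By ($\gamma$), $\|P_{\cP(U)}\xi_j\|\le\|P_{\cP_\infty}\xi_j\|$ for all $j$. Therefore $\cP_\infty=\cP(U)$.

Let $x\in\dom AB_U$. We have just shown that there are $x_k\in\bigcup_nX_n$ with
\[
x_k\to x,\qquad B_Ux_k\to B_Ux,\qquad AB_Ux_k\to AB_Ux .
\]
Since $Q_2\ge0$ on $\bigcup_nX_n$, the sequence $Ax_k$ is Cauchy. So $x\in\dom A$ and $Ax_k\to Ax$. Moreover, $B_UAx_k=AB_Ux_k$ converges. Hence $Ax\in\dom B_U$ and $B_UAx=AB_Ux$. Thus $AB_U\subset B_UA$. The reverse inclusion follows in the same way from $\cQ$ and $Q_1$. This proves (1).

Property (2) follows from ($\delta$), because $U^*X_n=U_n^*X_n$. Finally, $AB_U$ is symmetric by (1), so its graph $\cG$ lies in $(J\cG)^\perp$, the graph of its adjoint. By ($\delta$), $\cG+J\cG$ is dense in $\cH^2$. Hence $\overline{\cG}=(J\cG)^\perp$, which is (3).
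\end{proof}

\begin{remark}
(a) The theorem is sharp. By Corollary \ref{cases}(i), none of the four operators $A$, $A^{-1}$, $B$, $B^{-1}$ may be bounded. By Corollary \ref{cases}(ii), the word ``essentially'' in (3) cannot be dropped.

(b) The spectral types are otherwise arbitrary. Both operators may be non-negative. One may also take $A$ diagonal with the simple eigenvalues $2^k$, $k\in\mathbb Z$, and $B$ the multiplication by the variable in $L^2(\dR)$. In this case no unitary image of $B$ commutes strongly with $A$, since $B$ has no eigenvectors.
\end{remark}

\begin{corollary}\label{single}
For a self-adjoint operator $A$ in an arbitrary Hilbert space the following statements are equivalent:
\begin{enumerate}
\item[(i)] $A$ is bounded or $\ran A$ is closed;
\item[(ii)] every self-adjoint $B$ with $AB=BA$ commutes strongly with $A$;
\item[(iii)] statement {\rm(ii)} holds for those $B$ which are unitarily equivalent to $A$, and for which $AB$ is essentially self-adjoint and $\dom AB$ is a core for $A$ and $B$.
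\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Corollary \ref{cases}(i), and (ii)$\Rightarrow$(iii) is trivial. Suppose that (i) fails. Then the spectrum of $A$ is unbounded and accumulates at $0$. Choose a unit vector in the spectral subspace of each shell $\{2^k\le|\lambda|<2^{k+1}\}$ for which this subspace is non-zero. These vectors generate a separable reducing subspace orthogonal to $\ker A$. Thus $A=A_1\oplus A_2$, where $A_1$ is doubly unbounded and acts in a separable space.

Let $U$ be given by Theorem \ref{main} for the pair $\langle A_1,A_1\rangle$. The operator $A_2^2$ is self-adjoint, and its domain is a core for $A_2$. So $B:=UA_1U^*\oplus A_2$ violates (iii).
\end{proof}

\subsection{Applications to self-adjoint extensions}\label{lapl}
If the domain of the product is not required to be a core, then Theorem \ref{vN} alone produces counterexamples, and the product can be written down.

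\begin{theorem}\label{ext}
Let $S$ be a closed densely defined symmetric operator with positive lower bound in a separable Hilbert space. Suppose that $\sN=\ker S^*$ is infinite-dimensional and that $S_{\rm F}^{-1}$ is compact. Then $S$ has non-negative self-adjoint extensions $A_1,A_2,\dots$ such that
\[
A_jA_k=S^2\qquad\text{for all }j\ne k,
\]
and no two of them commute strongly.
\end{theorem}

\begin{proof}
The manifold $\cR:=P_\sN\dom S_{\rm F}$ is the range of a compact operator. Fix a non-negative doubly unbounded operator $T$ in $\sN$. By Theorem \ref{vN} we can choose successively operators $T_k$ in $\sN$, unitarily equivalent to $T$, such that $\dom T_k$ and $\ran T_k$ intersect trivially each of the thin ranges
\[
\cR,\qquad\cR+\dom T_j,\qquad\cR+\ran T_j\qquad(j<k).
\]
Then the sum $\cR+\dom T_j+\ran T_k$ is direct whenever $j\ne k$. Let $A_k:=S_{T_k}$, see \eqref{ST}.

Clearly $S^2\subset A_jA_k$. Let $j\ne k$, and let $x=f+S_{\rm F}^{-1}T_kn+n$ belong to $\dom A_jA_k$. Then
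\[
Sf+T_kn=g+S_{\rm F}^{-1}T_jm+m
\]
for some $g\in\dom S$ and $m\in\dom T_j$. Projecting onto $\sN$ we get $T_kn-m\in\cR$. Hence $T_kn=m=0$, and so $n=0$. Thus $x=f$ and $Sf=g\in\dom S$, that is, $x\in\dom S^2$.

If $A_j$ and $A_k$ commuted strongly, then $\dom A_j+\ran A_k$ would be the whole space by Theorem \ref{criterion}. Projecting onto $\sN$ we would get
\[
\sN=(\cR+\dom T_j)\dotplus\ran T_k .
\]
This is impossible, because both summands are operator ranges and $\ran T_k$ is not closed.
\end{proof}

\begin{corollary}
Let $\Omega\subset\dR^d$, $d\ge2$, be a non-empty bounded open set. Then $-\Delta$ on $C_0^\infty(\Omega)$ has infinitely many non-negative self-adjoint extensions $A_k$ in $L^2(\Omega)$ such that $A_jA_k=A_kA_j$ is densely defined for all $j,k$, while no two of these extensions commute strongly.
\end{corollary}

\begin{proof}
Let $S$ be the closure of $-\Delta$ on $C_0^\infty(\Omega)$. Its Friedrichs extension is the Dirichlet Laplacian, which has a positive lower bound and a compact inverse. The space $\ker S^*$ contains all harmonic polynomials, and $\dom S^2$ contains $C_0^\infty(\Omega)$. Apply Theorem \ref{ext}.
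\end{proof}

\end{document}
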